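\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{assumption}{Assumptions}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BL}{d_{\mathrm{BL}}}
\DeclareMathOperator{\Law}{Law}

\title{Networks of integrate-and-fire neurons beyond dense scaling:\\
Spatially-extended mean-field limit under operator-norm bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of $N$ stochastic integrate-and-fire neurons is known to have a deterministic, spatially-extended mean-field limit when every synaptic weight is $\mathcal O(1/N)$. How much of this scaling is needed? We prove that the extended empirical measure and the individual trajectories converge, along a subsequence, under two much weaker conditions. First, the weight matrices are bounded as operators on some $\ell^p$, $p<\infty$, up to a remainder that is exponentially small in cut norm. Second, the Euclidean norm of the weights received by a typical neuron tends to zero. This covers unbounded dense weights, sparse networks, and signed networks whose absolute row and column sums diverge, with or without diffusive noise. For firing rates bounded below, the second condition is necessary for the convergence of trajectories, and our bound on the input fluctuations has a matching lower bound. A counterexample shows that the exponential in the first condition cannot be replaced by a stretched exponential. The proof uses a dual-backward equation to split the activity of each neuron into a noise term, orthogonal across neurons, and a response that is Lipschitz in the input.
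\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General motivation}

Population equations with a spatial variable have long been used to describe large networks of neurons \cite{WC,Ger}. Jabin, Schmutz and Zhou \cite{JSZ} showed that this variable does not have to be built into the model. If all weights are $\mathcal O(1/N)$, then, after relabeling the neurons and extracting a subsequence, the empirical measure converges to the solution of a partial differential equation (PDE) extended over $[0,1]$.

An entrywise $\mathcal O(1/N)$ bound excludes many networks of interest. A neuron may have far fewer than $N$ synapses, each much stronger than $1/N$. Excitation and inhibition may also cancel, so that the total absolute weight received by a neuron diverges while its input stays of order one. Sparse networks were studied in \cite{JZ}, but in terms of averaged observables and in the presence of diffusive noise. Networks with diverging absolute weights are covered by neither work.

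Our goal is to find the scaling behind the mean-field limit. The entrywise bound plays two roles: it prevents the network from amplifying small perturbations too fast, and it makes the spiking noise received by each neuron small. We replace it by one condition for each role, prove the limit theorem under these two conditions, and examine how far they can be relaxed.

\subsection{Model: Non-exchangeable systems with general synaptic weights}

Let $J^N=(J^N_{ij})$ be a real $N\times N$ matrix with zero diagonal. The entry $J^N_{ij}$ is the weight from neuron $j$ to neuron $i$; the rescaled weights of \cite{JSZ} are $w^N_{ij}=NJ^N_{ij}$. We omit the index $N$ when no confusion can arise. The membrane potentials solve
\begin{equation}\label{eq:system}
\begin{aligned}
\rd X^i(t)&=b(X^i(t))\,\rd t+\nu\,\rd B^i(t)+\rd H^i(t)-X^i(t-)\,\rd Z^i(t),\qquad X^i(0)=X^i_0,\\
Z^i(t)&=\int_{[0,t]\times\R_+}\one_{\{z\le f(X^i(s-))\}}\,\Pi^i(\rd s,\rd z),\qquad H^i(t)=\sum_{j=1}^NJ_{ij}Z^j(t).
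\end{aligned}
\end{equation}
Here the $B^i$ are Brownian motions and the $\Pi^i$ are Poisson random measures with intensity $\rd s\,\rd z$. The vector $(X^i_0)_i$, the $B^i$ and the $\Pi^i$ are mutually independent. All networks are defined on one probability space, with arbitrary dependence between different values of $N$. We call $H^i$ the \emph{integrated input} of neuron $i$.

\begin{assumption}\label{as:bf}
The function $f:\R\to\R_+$ is $C^1$, and $f$ and $f'$ are bounded. The function $b:\R\to\R$ is $C^1$, and $b'$ is bounded. The constant $\nu$ is non-negative.
\end{assumption}

The model of \cite{JSZ} has $\nu=0$ and bounded $b$; here the leak $b(x)=-x$ is allowed. Since $f$ is bounded, only finitely many atoms of the $\Pi^i$ matter on a finite time interval, and \eqref{eq:system} is solved uniquely from one atom to the next.

We use the normalized norms $\|v\|_p=(\frac1N\sum_i|v_i|^p)^{1/p}$ and the associated operator norms $\|\cdot\|_{p\to q}$. Thus $\|J\|_{1\to1}$ is the largest absolute column sum, $\|J\|_{2\to2}$ is the spectral norm, and $\|J\|_{\infty\to1}$ is equivalent to the cut norm of $w^N$. Set
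\[
\sigma^N_i=\Big(\sum_{j=1}^N(J^N_{ij})^2\Big)^{1/2}.
\]

\begin{assumption}\label{as:W}
\leavevmode
\begin{itemize}
\item[(W1)] There are $p\in[1,\infty)$ and $c>0$ such that, for every large integer $K$, one can write $J^N=A^N_K+R^N_K$ with
\[
\sup_N\|A^N_K\|_{p\to p}\le K,\qquad \limsup_{N\to\infty}\|R^N_K\|_{\infty\to1}\le e^{-cK}.
\]
\item[(W2)] $\frac1N\sum_i(\sigma^N_i\wedge1)\to0$ as $N\to\infty$.
\end{itemize}
\end{assumption}

Condition (W1) holds, with $R^N_K=0$, as soon as $\sup_N\|J^N\|_{p\to p}<\infty$ for one finite $p$. Here are four families satisfying both conditions.

\begin{enumerate}
\item[(a)] \emph{Dense weights bounded in mean square:} $N^{-2}\sum_{i,j}(w^N_{ij})^2\le M$. Then $\|J\|_{2\to2}^2\le M$ and $\|\sigma\|_2^2\le M/N$. This contains the setting of \cite{JSZ}.

\item[(b)] \emph{Sparse weights.} Let $s_j=\sum_i|J_{ij}|$. Suppose that $\max_{i,j}|J_{ij}|\to0$ and that $\frac1N\sum_je^{as_j}$ is bounded for some $a>0$. Putting the columns with $s_j>K$ in the remainder gives (W1) with $p=1$, and $\|\sigma\|_2^2\le\|s\|_1\max_{i,j}|J_{ij}|\to0$. This contains the scaling of \cite{JPS,JZ}, where all absolute row and column sums are bounded.

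\item[(c)] \emph{Signed weights} with bounded spectral norm and $\sum_{i,j}J_{ij}^2=o(N)$. The off-diagonal part of any matrix with bounded spectral norm and rank $o(N)$ is of this type. An example is the Hopfield matrix $J_{ij}=N^{-1}\sum_{k\le P}\eta^k_i\eta^k_j$, $i\ne j$, with independent uniform signs $\eta^k_i$ and $1\ll P\ll N$. Its absolute row and column sums are of order $\sqrt P$.

\item[(d)] \emph{Random graphs with any diverging degree.} Let $J_{ij}=a_{ij}/d_N$, where $d_N\to\infty$ and the $a_{ij}$ are independent Bernoulli variables with means at most $Md_N/N$. Bernstein's inequality and a union bound over sign vectors give $\|J-\E J\|_{\infty\to1}\to0$ and $\|\sigma\|_2^2=\mathcal O(1/d_N)$ for almost every realization.
\end{enumerate}

\subsection{Main result: Mean-field limits under operator-norm bounds}

As in \cite{JSZ}, neurons are relabeled by means of \emph{partitions} $\{E^{i;N}\}_{i=1}^N$ of $[0,1]$ into measurable sets of measure $1/N$. Given a partition, we identify vectors of $\R^N$ with step functions. The matrix $J^N$ becomes the integral operator $W^N$ whose kernel $w^N$ equals $w^N_{ij}$ on $E^{i;N}\times E^{j;N}$. Other matrices are turned into operators in the same way, which preserves their norms. The \emph{extended empirical measure} is the probability measure
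\[
\mu^N(t)=\sum_{i=1}^N\one_{E^{i;N}}(\xi)\,\rd\xi\;\delta_{X^{i;N}(t)}(\rd x)\quad\text{on }[0,1]\times\R .
\]
The limit equation is
\begin{equation}\label{eq:PDE}
\begin{gathered}
\partial_t\mu+\partial_x\big[(b(x)+h(t,\xi))\mu\big]-\frac{\nu^2}{2}\partial_x^2\mu+f(x)\mu-r(t,\xi)\delta_0=0,\\
r(t,\xi)=\int_\R f(x)\,\mu(t,\xi,\rd x),\qquad h(t,\cdot)=Wr(t,\cdot),\qquad\mu(0,\xi)=\mu_0(\xi).
\end{gathered}
\end{equation}
We have to allow operators $W$ without a kernel. For instance, disjoint cliques of size $d_N$, with $1\ll d_N\ll N$ and weights $1/d_N$, placed on consecutive intervals, give $W^N\to\mathrm{Id}$ strongly.

\begin{definition}
A linear operator $W:L^\infty([0,1])\to L^1([0,1])$ is \emph{tame} if there are $p\in[1,\infty)$ and $c>0$ such that, for every large integer $K$, $W=A_K+R_K$ with $\|A_K\|_{L^p\to L^p}\le K$ and $\|R_K\|_{L^\infty\to L^1}\le e^{-cK}$.
\end{definition}

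Let $H:\R_+\to\R$ be deterministic and continuous, with $H(0)=0$. A \emph{neuron driven by $H$} is a solution of the single equation obtained from \eqref{eq:system} by replacing $H^i$ with $H$. We speak of \emph{neuron $i$ driven by $H$} when it is built from $(X_0^i,B^i,\Pi^i)$. Let $Q_t(H,\rho)$ be the law at time $t$ of a neuron driven by $H$ with initial law $\rho$.

A measurable family of probability measures $\mu(t,\xi)$ is a \emph{solution} of \eqref{eq:PDE} if $r\in C(\R_+;L^1)$ and, for a.e.\ $\xi$ and all $t$,
\[
\mu(t,\xi)=Q_t\big(H(\cdot,\xi),\mu_0(\xi)\big),\qquad H(t,\xi):=\int_0^th(s,\xi)\,\rd s .
\]
For tame $W$, the map $t\mapsto h(t,\cdot)$ is continuous in $L^1$, being the uniform limit of $t\mapsto A_Kr(t,\cdot)$, and we use a jointly measurable version of it. By It\^o's formula, a solution satisfies \eqref{eq:PDE} in distributions for a.e.\ $\xi$. When $\nu=0$, conditioning on the last spike gives the usual formula along characteristics.

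\subsubsection*{General notations}
We write $\langle\rho,\phi\rangle=\int\phi\,\rd\rho$ and $\|\phi\|_{C^1}=\|\phi\|_\infty+\|\phi'\|_\infty$. The bounded-Lipschitz distance is denoted $\BL$, and $\mu(t)$ stands for the measure $\rd\xi\,\mu(t,\xi,\rd x)$. For a random variable $Y$, let $\|Y\|_\Omega=\E[Y^2]^{1/2}$. For a random vector $v$, let $\|v\|_{p,\Omega}$ be the norm $\|\cdot\|_p$ of $(\|v_i\|_\Omega)_i$. The horizon $T>0$ is arbitrary. The letter $C$ denotes constants that depend only on $b$, $f$ and $T$; in particular they do not depend on $N$, $J$, $K$ or $p$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:bf} and~\ref{as:W} hold. Suppose that, for each $N$, the variables $X^{i;N}_0$ are pairwise independent, and that the measures $\frac1N\sum_i\Law(X^{i;N}_0)$ are tight. Then there exist a subsequence, partitions $\{E^{i;N}\}$, a tame operator $W$ and a solution $\mu$ of \eqref{eq:PDE} such that, almost surely along the subsequence,
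\begin{equation}\label{eq:main}
\sup_{t\le T}\BL\big(\mu^N(t),\mu(t)\big)\to0\qquad\text{for every }T>0.
\end{equation}
If the kernels $w^N$ are bounded in $L^q([0,1]^2)$ for some $q\in[2,\infty]$, then $W$ is an integral operator with kernel in $L^q([0,1]^2)$.
\end{theorem}

The case $q=\infty$ and $\nu=0$, with bounded $b$ and independent initial data with bounded second moments, gives \cite[Theorem~1]{JSZ}. The description of individual trajectories in \cite[Corollary~1]{JSZ} extends as well.

\begin{corollary}\label{cor:traj}
In the setting of Theorem~\ref{thm:main}, let $\widetilde X^{i;N}$ be neuron $i$ driven by $\widetilde H^{i;N}(t)=N\int_{E^{i;N}}H(t,\xi)\,\rd\xi$. Then, along the subsequence and for every $T$,
\begin{equation}\label{eq:traj}
\frac1N\sum_{i=1}^N\E\Big[1\wedge\sup_{t\le T}\big|X^{i;N}(t)-\widetilde X^{i;N}(t)\big|\Big]\to0 .
\end{equation}
\end{corollary}

The next result needs no subsequence. For fixed $N$, consider \eqref{eq:PDE} with $W=W^N$ and $\mu_0(\xi)=\Law(X_0^i)$ on $E^{i;N}$. Its solution is constant on each $E^{i;N}$, so this is a closed system of $N$ deterministic equations coupled through $J$. Let $\bar H^i$ be its integrated inputs, and let $\bar X^i$ be neuron $i$ driven by $\bar H^i$.

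\begin{theorem}\label{thm:rate}
Let Assumptions~\ref{as:bf} hold, and let the $X_0^i$ be pairwise independent. For every $p\in[1,\infty]$ and $K\ge\|J\|_{p\to p}$,
\begin{equation}\label{eq:upper}
\Big\|\Big(\sup_{t\le T}|H^i-\bar H^i|\Big)_i\Big\|_{p,\Omega}+\Big\|\Big(\E\Big[1\wedge\sup_{t\le T}|X^i-\bar X^i|\Big]\Big)_i\Big\|_p\le Ce^{CK}\|\sigma\|_p .
\end{equation}
If $\inf f>0$, there is $c_*>0$, depending only on $b,f,T,K$, such that all deterministic continuous inputs $\widetilde H^i$ satisfy
\begin{equation}\label{eq:lower}
\Big\|\Big(\sup_{t\le T}|H^i-\widetilde H^i|\Big)_i\Big\|_{p,\Omega}\ge c_*\|\sigma\|_p .
\end{equation}
\end{theorem}

Thus, for $\inf f>0$ and bounded spectral norm, the mean-square fluctuation of the inputs is exactly of order $\frac1N\sum_{i,j}J_{ij}^2$. Since deterministic initial data are allowed, Theorem~\ref{thm:rate} also applies conditionally on arbitrary initial data.

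\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] Let Assumptions~\ref{as:bf} and (W1) hold, with $\inf f>0$ and pairwise independent initial data. Fix $T>0$. Then (W2) holds if and only if there are deterministic continuous inputs $\widetilde H^{i;N}$ whose driven neurons satisfy \eqref{eq:traj}.
\item[(ii)] For $b=0$, $\nu=0$ and a suitable smooth, bounded, non-decreasing $f$, there is a sequence of networks, with non-negative weights and deterministic initial data in $[-1,1]$, having the following properties. Condition (W2) holds. For every $\alpha<1$, condition (W1) holds with $e^{-K^\alpha}$ in place of $e^{-cK}$. The kernels $w^N$ are bounded in $L^q$ for every $q<2$. Yet, at some time $t_*$, no subsequence of $\frac1N\sum_i\delta_{X^{i;N}(t_*)}$ converges in probability to a deterministic measure.
\end{itemize}
\end{theorem}

In particular, a uniform $L^q$ bound on the rescaled weights guarantees a deterministic limit if and only if $q\ge2$. We do not claim that (W1) is necessary for each individual sequence of networks.

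\subsection{Previous works}

For homogeneous networks of neurons with escape noise, the mean-field limit was proved in \cite{DGLP,FL}. For arbitrary weight matrices, our work builds on three lines of research.

(I) The closest result is \cite{JSZ}. We take from it the extended empirical measure, the subtraction of the integrated input from the potential, and the use of a dual-backward equation. There, duality propagates a weak norm adapted to a bounded graphon. We apply it to one neuron at a time, which removes the need for a kernel.

(II) Jabin, Poyato and Soler \cite{JPS} derived mean-field limits for matrices with bounded absolute row and column sums and vanishing entries. Jabin and Zhou \cite{JZ} treated \eqref{eq:system} under this scaling. They require $\nu>0$ and exponential moments, and prove the convergence of a tree-indexed family of averaged marginals. Under their scaling, Theorem~\ref{thm:main} and Corollary~\ref{cor:traj} give the extended empirical measure and the trajectories for every $\nu\ge0$. Their theorem does allow dependent initial data whose observables converge, which ours does not. Bounded absolute row sums also underlie the sharp estimates for diffusions in \cite{LYZ}.

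(III) Our compactness argument adapts the construction of limit operators of Backhausz and Szegedy \cite{BS}, who close a countable family of vectors under the matrices and pass to the limit in their joint law. Operators of this kind appear in Vlasov equations in \cite{GK}. Sclosa and Tanzi \cite{ST} recently used them for deterministic coupled maps and differential equations with bounded absolute row sums.

Several other ideas have precedents. Schmutz, Brea and Gerstner \cite{SBG} identified the Euclidean norm of the incoming weights as the parameter controlling spiking noise, for Poisson neurons without reset and Hopfield-type connectivity. The condition $\sum_{i,j}J_{ij}^2=o(N)$ is the mean-field condition of Basak and Mukherjee \cite{BM} for spin systems. Touboul \cite{Tou} obtains quenched limits for rate neurons with independent signed weights of variance $o(1/N)$, using operator norms. The cut norm and Grothendieck's inequality were used for diffusions on graphs in \cite{OR,Cop}, and diffusions on unbounded graphons are studied in \cite{CT}. The way we exploit the exponential remainder goes back to Yudovich \cite{Yud}. To our knowledge, no mean-field limit for neurons with reset was known under a spectral bound alone. The next section explains why the reset is an obstacle.

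\section{Preliminaries}

\subsection{Matrices acting on random vectors}

Suppose that two neurons share their Poisson measure and that their inputs differ by $\varepsilon$. With probability of order $\varepsilon$, one of them is reset and the other is not. Their firing intensities therefore differ by $\varepsilon$ in $L^1(\Omega)$, but by $\sqrt\varepsilon$ in $L^2(\Omega)$. An estimate in $L^1(\Omega)$ brings in the matrix $(|J_{ij}|)$ and loses the cancellations between weights. An estimate in $L^2(\Omega)$ keeps them, by the next lemma, but the square root then prevents a Gronwall argument. We will show that the part of size $\sqrt\varepsilon$ can be absorbed in terms that are orthogonal across neurons.

\begin{lemma}\label{lem:hilbert}
Let $v$ be a square-integrable random vector, let $A$ and $R$ be real $N\times N$ matrices, and let $p\in[1,\infty)$. Then
\[
\|Av\|_{p,\Omega}\le\|A\|_{p\to p}\|v\|_{p,\Omega},\qquad\|Rv\|_{1,\Omega}\le2\|R\|_{\infty\to1}\|v\|_{\infty,\Omega}.
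\]
\end{lemma}

\begin{proof}
The first bound is due to Marcinkiewicz and Zygmund. Both sides depend only on the matrix $(\E[v_iv_j])$, so we may assume that $v$ is a centered Gaussian vector. Then $\E|Y|^p=c_p\|Y\|_\Omega^p$ for every linear combination $Y$ of its entries, and it suffices to take expectations in $\|Av\|_p^p\le\|A\|_{p\to p}^p\|v\|_p^p$.

The second bound is Grothendieck's inequality \cite{Pis}. It states that
\[
\sum_{i,j}R_{ij}\langle u_i,v_j\rangle\le K_G\max_{x,y\in[-1,1]^N}\sum_{i,j}R_{ij}x_iy_j
\]
for all $u_i,v_j$ in the unit ball of a real Hilbert space, with $K_G<2$. Take the supremum over the $u_i$.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $a:[0,T]\to\R_+$ be bounded and measurable, and let $M,\gamma>0$. If $a(t)\le Me^{-\gamma K}+MK\int_0^ta(s)\,\rd s$ for all $t\le T$ and all large integers $K$, then $a=0$.
\end{lemma}

\begin{proof}
Suppose that $\int_0^{t_0}a=0$. Gronwall's lemma gives $a(t)\le Me^{-\gamma K+MK(t-t_0)}$ for $t\ge t_0$. Letting $K\to\infty$ shows that $a$ vanishes on $[t_0,t_0+\gamma/(2M)]\cap[0,T]$. Iterate from $t_0=0$.
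\end{proof}

\subsection{Limits of synaptic weight matrices}

The following proposition replaces the compactness of graphons. It is proved in Appendix~\ref{app}. We denote by $P^N$ the operator that averages a function over each set $E^{i;N}$, and we set $\mu_0^N(\xi)=\Law(X_0^{i;N})$ for $\xi\in E^{i;N}$.

\begin{proposition}\label{prop:compact}
Assume (W1) and the tightness of $\frac1N\sum_i\Law(X_0^{i;N})$. Along a subsequence, there exist partitions $\{E^{i;N}\}$, a tame operator $W$ and a measurable family of probability measures $\mu_0(\xi)$ such that:
\begin{itemize}
\item[(i)] $P^Ng\to g$ in $L^1$ for every $g\in L^1$;
\item[(ii)] $\BL(\mu_0^N(\cdot),\mu_0(\cdot))\to0$ in measure;
\item[(iii)] $\int_0^T|(W^N-W)v(s)|\,\rd s\to0$ in measure, for every $T$ and every $v\in C([0,T];L^1)$ that is bounded on $[0,T]\times[0,1]$.
\end{itemize}
\end{proposition}

\subsection{A stability estimate for the integrated inputs}

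Fix $N$, a partition, a tame operator $W$ and a solution $\mu$ of \eqref{eq:PDE}. For $\xi\in E^{i;N}$, define
\begin{gather*}
d_0(\xi)=\BL(\mu^N_0(\xi),\mu_0(\xi)),\qquad G(\xi)=\int_0^T|(W^N-W)r(s)|(\xi)\,\rd s,\\
\Delta(t,\xi)=\Big\|\sup_{s\le t}|H^i(s)-H(s,\xi)|\Big\|_\Omega .
\end{gather*}

\begin{theorem}\label{thm:stab}
Let Assumptions~\ref{as:bf} hold, and let the $X_0^i$ be pairwise independent. Let $p\in[1,\infty)$ and $J=A+R$ with $\|A\|_{p\to p}\le K$. Then $u(t):=\|\Delta(t,\cdot)\wedge1\|_p$ satisfies, for $t\le T$,
\begin{equation}\label{eq:stab}
u(t)\le C\Big(\|\sigma\wedge1\|_p+\|G\wedge1\|_p+K\|d_0\|_p+\|R\|_{\infty\to1}^{1/p}\Big)+CK\int_0^tu(s)\,\rd s .
\end{equation}
Moreover, for measurable $g:[0,1]\to[-1,1]$ and $\|\phi\|_{C^1}\le1$,
\begin{equation}\label{eq:test}
\big\|\langle\mu^N(t)-\mu(t),g\otimes\phi\rangle\big\|_\Omega\le C\big(N^{-1/2}+\|d_0\|_p+u(t)\big).
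\end{equation}
\end{theorem}

This estimate is the core of the paper. To deduce Theorem~\ref{thm:main}, we need two further facts, both proved in Section~\ref{sec:wp} under Assumptions~\ref{as:bf}.

\begin{proposition}\label{prop:coupling}
Let $X$ and $\widetilde X$ have the same initial value, Brownian motion and Poisson measure. Suppose that each is either a neuron of \eqref{eq:system} or a driven neuron, and let $H$ and $\widetilde H$ be their integrated inputs. Then, for $t\le T$,
\[
\E\Big[1\wedge\sup_{s\le t}|X(s)-\widetilde X(s)|\Big]\le C\,\E\Big[1\wedge\sup_{s\le t}|H(s)-\widetilde H(s)|\Big].
\]
\end{proposition}

\begin{proposition}\label{prop:wp}
For every tame $W$ and every measurable family of probability measures $\mu_0(\xi)$, equation \eqref{eq:PDE} has a unique solution.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:traj} via Theorem~\ref{thm:stab}]
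Take the subsequence, the partitions, $W$ and $\mu_0$ from Proposition~\ref{prop:compact}, and $\mu$ from Proposition~\ref{prop:wp}. Apply \eqref{eq:stab} to the decompositions in (W1), and write $u^N$ for the corresponding function $u$. The terms involving $\sigma$, $G$ and $d_0$ tend to zero, by (W2) and Proposition~\ref{prop:compact}. Since $u^N\le1$, Fatou's lemma shows that $a=\limsup_Nu^N$ satisfies
\[
a(t)\le Ce^{-cK/p}+CK\int_0^ta(s)\,\rd s
\]
for all large $K$. Lemma~\ref{lem:gronwall} gives $u^N(T)\to0$.

By Proposition~\ref{prop:coupling}, the left-hand side of \eqref{eq:traj} is at most
\[
Cu^N(T)+C\int_0^T\|P^Nh(s)-h(s)\|_1\,\rd s .
\]
This tends to zero by Proposition~\ref{prop:compact}(i) and dominated convergence. The corollary follows.

Next, fix $g\in C([0,1])$ and $\phi\in C^2_c(\R)$, and let $I^N(t)=\langle\mu^N(t)-\mu(t),g\otimes\phi\rangle$. By \eqref{eq:test}, $I^N(t)\to0$ in probability for each $t$. By \eqref{eq:traj}, the process $\langle\mu^N(t),g\otimes\phi\rangle$ differs from
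\[
\sum_{i=1}^N\Big(\int_{E^{i;N}}g\Big)\phi(\widetilde X^{i}(t))
\]
by a term whose supremum on $[0,T]$ tends to zero in mean. It\^o's formula writes this sum as its initial value plus a drift and a martingale. The drift is Lipschitz in time with a deterministic constant independent of $N$, because $b\phi'$ is bounded and $\|P^Nh(t)\|_1\le\|h(t)\|_1$ is bounded on $[0,T]$. The martingale is a sum of $N$ orthogonal martingales with brackets $\mathcal O(N^{-2})$, so its supremum tends to zero by Doob's inequality. Finally, $t\mapsto\mu(t)$ is narrowly continuous, since a driven neuron a.s.\ does not jump at a given time. Evaluating $I^N$ on a fine time grid, we conclude that $\sup_{t\le T}|I^N(t)|\to0$ in probability.

Choose countably many functions $g\otimes\phi$ spanning a dense subspace of $C_0([0,1]\times\R)$. Along a further subsequence, the last convergence holds a.s.\ for all of them and all integers $T$. On this event, $t_N\to t$ implies $\mu^N(t_N)\to\mu(t)$ vaguely, hence narrowly, as all these measures have mass one. Together with the continuity of $\mu$, this gives \eqref{eq:main}.

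If $w^N$ is bounded in $L^q$ with $q\ge2$, let $w$ be a weak-$*$ limit point in $L^q$. For $g\in L^\infty$, along a subsequence, $W^Ng$ converges weakly in $L^2$ to $\int w(\cdot,\zeta)g(\zeta)\,\rd\zeta$. It also converges in measure to $Wg$, by Proposition~\ref{prop:compact}(iii). The two limits coincide.
\end{proof}

\section{Proof of the main result}

From now on, $\mathcal F_t$ is generated by the initial data, the \emph{entire} Brownian paths, and the Poisson measures up to time $t$. In this filtration, the compensated spike counts
\[
\widehat Z^i(t)=Z^i(t)-\int_0^tf(X^i(s))\,\rd s
\]
are martingales with predictable brackets $\int_0^tf(X^i(s))\,\rd s$. They have no common jumps and are therefore orthogonal.

\subsection{Well-posedness}\label{sec:wp}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Let $D=\sup_{s\le t}|H(s)-\widetilde H(s)|$, and let $\tau$ be the first time at which exactly one of the two neurons spikes. Take $s\le t$ with $s<\tau$. Let $s_0$ be the last spike time in $[0,s]$, or $0$ if there is none. Then $X(s_0)=\widetilde X(s_0)$, and the Brownian terms cancel, so
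\[
|X(s)-\widetilde X(s)|\le2D+\|b'\|_\infty\int_{s_0}^s|X-\widetilde X|\,\rd s' .
\]
Gronwall's lemma gives $|X(s)-\widetilde X(s)|\le CD$ for all such $s$. Spikes of exactly one neuron occur with intensity $|f(X)-f(\widetilde X)|$. As $f$ is bounded and Lipschitz,
\[
\Pb(\tau\le t)=\E\int_0^{t\wedge\tau}|f(X(s))-f(\widetilde X(s))|\,\rd s\le C\,\E[1\wedge D].
\]
The two bounds prove the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Let $p,c$ be the parameters of $W$, and let $\mathcal K$ be the closed set of $r\in C([0,T];L^p)$ with $0\le r\le\|f\|_\infty$. On such bounded functions, continuity in $L^p$ and in $L^1$ are equivalent. For $r\in\mathcal K$, put $H=\int_0^\cdot Wr(s)\,\rd s$ and
\[
(\Gamma r)(t,\xi)=\big\langle Q_t(H(\cdot,\xi),\mu_0(\xi)),f\big\rangle .
\]
This function is continuous in $t$ for a.e.\ $\xi$, so $\Gamma r\in\mathcal K$. Solutions on $[0,T]$ correspond to fixed points of $\Gamma$. Proposition~\ref{prop:coupling} gives, pointwise in $\xi$,
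\[
|\Gamma r-\Gamma r'|(t)\le C\Big(1\wedge\int_0^t|W(r-r')(s)|\,\rd s\Big).
\]
Write $W=A_K+R_K$ and use $(1\wedge x)^p\le x$ for the remainder. We obtain
\begin{equation}\label{eq:Gamma}
\|\Gamma r(t)-\Gamma r'(t)\|_p\le Ce^{-cK/p}+CK\int_0^t\|r(s)-r'(s)\|_p\,\rd s
\end{equation}
for all large $K$. Uniqueness follows from Lemma~\ref{lem:gronwall}.

For existence, let $r^k=\Gamma^k0$ and $a(t)=\limsup_{k,l\to\infty}\sup_{s\le t}\|r^k(s)-r^l(s)\|_p$. By \eqref{eq:Gamma} and Fatou's lemma, $a$ satisfies the hypothesis of Lemma~\ref{lem:gronwall}. Hence $(r^k)$ is a Cauchy sequence in $\mathcal K$. Inequality \eqref{eq:Gamma} also shows that $\Gamma$ is continuous, so the limit is a fixed point. The solutions for different $T$ agree by uniqueness.
\end{proof}

\subsection{The dual-backward equation}

The important point in the next lemma is that the bound does not depend on the input. It therefore applies to very large inputs, and to inputs that contain a Brownian path.

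\begin{lemma}\label{lem:dual}
Let $U\in C([0,T])$, $t\le T$ and $\|\phi\|_{C^1}\le1$. There is $\varphi\in C^1([0,t]\times\R)$ such that
\begin{equation}\label{eq:dual}
\begin{gathered}
\partial_s\varphi+b(y+U(s))\,\partial_y\varphi+f(y+U(s))\big[\varphi(s,-U(s))-\varphi(s,y)\big]=0,\\
\varphi(t,y)=\phi(y+U(t)),
\end{gathered}
\end{equation}
and $|\varphi|+|\partial_y\varphi|\le C$. It is jointly measurable in $(U,t,s,y)$.
\end{lemma}

\begin{proof}
Let $\Theta_{s,\tau}(y)$ be the value at time $\tau$ of the solution of $\dot y=b(y+U)$ that starts from $y$ at time $s$. The vector field and its $y$-derivative are continuous. So $\Theta$ is $C^1$ in $(s,\tau,y)$, and $|\partial_y\Theta|\le e^{\|b'\|_\infty T}$. Put
\[
F_{s,\tau}(y)=f(\Theta_{s,\tau}(y)+U(\tau)),\qquad S_{s,\tau}(y)=\exp\Big(-\int_s^\tau F_{s,\tau'}(y)\,\rd\tau'\Big).
\]
For $a\in C([0,t])$, the function
\begin{equation}\label{eq:duhamel}
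\varphi(s,y)=S_{s,t}(y)\,\phi(\Theta_{s,t}(y)+U(t))+\int_s^tS_{s,\tau}(y)F_{s,\tau}(y)\,a(\tau)\,\rd\tau
\end{equation}
is $C^1$. Differentiation along the flow shows that it solves \eqref{eq:dual} with $a(s)$ in place of $\varphi(s,-U(s))$.

The remaining requirement $a(s)=\varphi(s,-U(s))$ is a linear Volterra equation for $a$. Its source is continuous and bounded by $1$, and its kernel is continuous and bounded by $\|f\|_\infty$. The Neumann series gives a continuous solution with $|a|\le e^{\|f\|_\infty T}$. The bounds on $\varphi$ and $\partial_y\varphi$ now follow from \eqref{eq:duhamel}, and measurability follows from the construction.
\end{proof}

\subsection{Separating the spiking noise from the response to the input}

We work in the setting of Theorem~\ref{thm:stab} and discard a null set of labels $\xi$.

\begin{lemma}\label{lem:split}
Let $\|\phi\|_{C^1}\le1$. There are jointly measurable random fields $\cM$ and $\cE$ such that, for $t\le T$ and $\xi\in E^{i;N}$,
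\[
\phi(X^i(t))-\langle\mu(t,\xi),\phi\rangle=\cM(t,\xi)+\cE(t,\xi),
\]
with the following properties.
\begin{itemize}
\item[(i)] $\|\cM(t,\xi)\|_\Omega\le C$, and $\E[\cM(t,\xi)\cM(t,\zeta)]=0$ whenever $\xi$ and $\zeta$ lie in different sets of the partition.
\item[(ii)] $\|\cE(t,\xi)\|_\Omega\le C\big(d_0(\xi)+\Delta(t,\xi)\wedge1\big)$. In particular, $\|\cE(t,\xi)\|_\Omega\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Set
\[
U=H(\cdot,\xi)+\nu B^i,\qquad V=H^i+\nu B^i,\qquad Y=X^i-V .
\]
Let $\varphi$ be given by Lemma~\ref{lem:dual} for this $U$. It depends on the randomness only through $B^i$, so it is $\mathcal F_0$-measurable.

Between the spikes of neuron $i$, the process $Y$ is absolutely continuous with derivative $b(Y+V)$. At a spike of neuron $i$, the process $V$ does not jump, because $J_{ii}=0$ and no two neurons spike together. Hence $Y$ jumps to $-V(s-)$. The chain rule and \eqref{eq:dual} give
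\begin{equation}\label{eq:chain}
\varphi(t,Y(t))=\varphi(0,X^i_0)+m+\int_0^t\varrho(s)\,\rd s,
\end{equation}
where
\begin{align*}
m&=\int_0^t\big[\varphi(s,-V(s-))-\varphi(s,Y(s-))\big]\,\rd\widehat Z^i(s),\\
\varrho&=\big[b(Y+V)-b(Y+U)\big]\partial_y\varphi(s,Y)+f(Y+V)\big[\varphi(s,-V)-\varphi(s,Y)\big]\\
&\qquad-f(Y+U)\big[\varphi(s,-U)-\varphi(s,Y)\big].
\end{align*}
The integrand in $m$ is bounded and predictable. The bounds on $b'$, $f$, $f'$, $\varphi$ and $\partial_y\varphi$ give $|\varrho|\le C|V-U|$. Also,
\[
|\phi(X^i(t))-\varphi(t,Y(t))|=|\phi(Y(t)+V(t))-\phi(Y(t)+U(t))|\le|V(t)-U(t)| .
\]

The same computation applies to a neuron driven by $H(\cdot,\xi)$ with initial law $\mu_0(\xi)$. In that case $V=U$ and $\varrho=0$. Taking expectations gives
\[
\langle\mu(t,\xi),\phi\rangle=\langle\mu_0(\xi),\bar\varphi\rangle,\qquad\bar\varphi(y):=\E[\varphi(0,y)].
\]
Since $X_0^i$ is independent of $B^i$, we also have $\E[\varphi(0,X_0^i)]=\langle\mu_0^N(\xi),\bar\varphi\rangle$. The function $\bar\varphi$ is bounded by $C$ and $C$-Lipschitz, so these two numbers differ by at most $Cd_0(\xi)$.

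Define
\[
\cM(t,\xi)=\varphi(0,X_0^i)-\E[\varphi(0,X_0^i)]+m,
\]
and let $\cE$ be the remainder. Both are jointly measurable, since $m$ is a Stieltjes integral. It\^o's isometry gives $\|\cM\|_\Omega\le C$. For distinct neurons, the initial terms are centered functions of the independent pairs $(X_0^i,B^i)$ and $(X_0^j,B^j)$. The stochastic integrals are orthogonal to each other and to every square-integrable $\mathcal F_0$-measurable variable. This proves (i).

As $V-U=H^i-H(\cdot,\xi)$, the estimates above yield
\[
|\cE(t,\xi)|\le Cd_0(\xi)+C\sup_{s\le t}|H^i(s)-H(s,\xi)| .
\]
On the other hand, $\|\cE\|_\Omega\le2+\|\cM\|_\Omega\le C$. Together these give (ii).
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Integrate the identity of Lemma~\ref{lem:split} against $g$. The term $\int g\cM\,\rd\xi$ is a sum of $N$ orthogonal variables of norm at most $C/N$. The term $\int g\cE\,\rd\xi$ has norm at most $C(\|d_0\|_p+u(t))$. This proves \eqref{eq:test}.

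Now apply the lemma to $\phi=f$, absorbing $\|f\|_{C^1}$ into $C$. Let $\cM_j(s)$ and $\cE_j(s)$ be the averages of $\cM(s,\cdot)$ and $\cE(s,\cdot)$ over $E^{j;N}$. Then
\[
f(X^j(s))=N\int_{E^{j;N}}r(s,\zeta)\,\rd\zeta+\cM_j(s)+\cE_j(s).
\]
The $\cM_j(s)$ are orthogonal, with norms at most $C$. By Minkowski's and Jensen's inequalities, the vector $\cE(s)=(\cE_j(s))_j$ satisfies
\begin{equation}\label{eq:Ebound}
\|\cE(s)\|_{p,\Omega}\le C\big(\|d_0\|_p+u(s)\big),\qquad\|\cE(s)\|_{\infty,\Omega}\le C .
\end{equation}
Insert the decomposition of $f(X^j)$ into $H^i=\sum_jJ_{ij}\big(\widehat Z^j+\int_0^\cdot f(X^j)\,\rd s\big)$. For $\xi\in E^{i;N}$, we get
\begin{equation}\label{eq:input}
H^i(t)-H(t,\xi)=(J\widehat Z(t))_i+\int_0^t(J\cM(s)+J\cE(s))_i\,\rd s+\int_0^t\big((W^N-W)r(s)\big)(\xi)\,\rd s .
\end{equation}
Orthogonality and Doob's inequality give
\begin{equation}\label{eq:noise}
\Big\|\sup_{t\le T}|(J\widehat Z(t))_i|\Big\|_\Omega\le C\sigma_i,\qquad\|(J\cM(s))_i\|_\Omega\le C\sigma_i .
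\end{equation}
Therefore
\begin{equation}\label{eq:Delta}
\Delta(t,\xi)\le C\sigma_i+G(\xi)+\int_0^t\|(A\cE(s))_i\|_\Omega\,\rd s+\int_0^t\|(R\cE(s))_i\|_\Omega\,\rd s .
\end{equation}
Take the minimum with $1$, which is subadditive, and then the $L^p$ norm in $\xi$. By Lemma~\ref{lem:hilbert} and \eqref{eq:Ebound}, the term with $A$ contributes at most $CK\int_0^t(\|d_0\|_p+u(s))\,\rd s$. Since $(1\wedge x)^p\le x$, the term with $R$ contributes at most
\[
\Big(\int_0^T\|R\cE(s)\|_{1,\Omega}\,\rd s\Big)^{1/p}\le C\|R\|_{\infty\to1}^{1/p},
\]
again by Lemma~\ref{lem:hilbert} and \eqref{eq:Ebound}. This proves \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $p<\infty$. Apply Theorem~\ref{thm:stab} with $W=W^N$, $\mu_0=\mu_0^N$ and $R=0$, so that $G=d_0=0$. Gronwall's lemma gives $u(T)\le Ce^{CK}\|\sigma\|_p$. By Lemma~\ref{lem:hilbert}, \eqref{eq:Ebound} and \eqref{eq:noise},
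\begin{equation}\label{eq:drift}
\|J\cM(s)\|_{p,\Omega}+\|J\cE(s)\|_{p,\Omega}\le Ce^{CK}\|\sigma\|_p,\qquad s\le T .
\end{equation}
Inserting this in \eqref{eq:Delta} bounds the first term of \eqref{eq:upper}. Proposition~\ref{prop:coupling} then bounds the second.

For the lower bound, let $f_*=\inf f$. The variable $(J\widehat Z(t))_i$ is centered, with variance at least $f_*t\sigma_i^2$. The distance in $L^2(\Omega)$ from $H^i(t)$ to any constant is at least its standard deviation. So \eqref{eq:input} implies
\[
\sqrt{f_*t}\,\sigma_i\le\|H^i(t)-\widetilde H^i(t)\|_\Omega+\int_0^t\|(J\cM(s)+J\cE(s))_i\|_\Omega\,\rd s .
\]
By \eqref{eq:drift}, the left-hand side of \eqref{eq:lower} is at least $(\sqrt{f_*t}-Ce^{CK}t)\|\sigma\|_p$ for every $t\le T$. Choose $t$ small.

The constants do not depend on $p$, and all the norms converge as $p\to\infty$ for fixed $N$. This gives the case $p=\infty$.
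\end{proof}

\section{Optimality of the scaling conditions}

\subsection{Necessity of vanishing input noise}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Assume (W2). Apply \eqref{eq:stab} with $W=W^N$, $\mu_0=\mu_0^N$ and the decompositions in (W1). As in the proof of Theorem~\ref{thm:main}, Lemma~\ref{lem:gronwall} gives $u^N(T)\to0$. By Proposition~\ref{prop:coupling}, the inputs $\bar H^{i;N}$ satisfy \eqref{eq:traj}.

Conversely, assume \eqref{eq:traj}. Let $f_*=\inf f$, fix $\varepsilon\in(0,1)$, and put
\[
q_i=\Pb\Big(\sup_{t\le T}|X^i-\widetilde X^i|>\varepsilon\Big),\qquad\ell_i=\E\int_0^T\Big|\sum_jJ_{ij}f(X^j(s))\Big|\,\rd s .
\]
Then $\|q\|_1\to0$. Also $\|\ell\|_1\le T\|f\|_\infty\|J\|_{\infty\to1}$, which is bounded in $N$ by (W1).

Take an independent copy of the whole construction, marked by primes. Fix $i$, and set
\[
D=H^i-H'^i,\qquad\eta=2(1+T\|b'\|_\infty)\varepsilon,\qquad\Omega_1=\Big\{\sup_{t\le T}|D(t)|\le\eta\Big\}.
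\]
We bound the quadratic variation $[D]_T$ on $\Omega_1$ from both sides.

We have $[D]_T=D(T)^2-2\int_0^TD(s-)\,\rd D(s)$. On $\Omega_1$, the integrand can be replaced by the predictable process $D(s-)\one_{\{|D(s-)|\le\eta\}}$. The martingale part of $D$ has variance at most $C\sigma_i^2$, and its drift has expected total variation at most $2\ell_i$. Hence
\begin{equation}\label{eq:qvup}
\E\big[[D]_T\one_{\Omega_1}\big]\le\eta^2+C\eta\sigma_i+4\eta\ell_i .
\end{equation}

Let $\Omega_0$ be the event that neither $\Pi^i$ nor $\Pi'^i$ has an atom in $[0,T]\times[0,\|f\|_\infty]$. On $\Omega_0$ there are no resets of neuron $i$, so
\[
H^i-\widetilde H^i=X^i-\widetilde X^i-\int_0^\cdot\big(b(X^i)-b(\widetilde X^i)\big)\,\rd s,
\]
and likewise for the copy, with the same $\widetilde H^i$. Thus $\Pb(\Omega_0\setminus\Omega_1)\le2q_i$.

For $j\ne i$, let $\chi_j$ be the indicator that $\Pi^j$ has an atom in $[0,T]\times[0,f_*]$. Such an atom is always a spike, so $[D]_T\ge\sum_{j\ne i}J_{ij}^2\chi_j$. Moreover, $\chi_j$ is independent of $\Omega_0$. With $\theta=(1-e^{-Tf_*})e^{-2T\|f\|_\infty}$, we obtain
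\begin{equation}\label{eq:qvlow}
\E\big[[D]_T\one_{\Omega_1}\big]\ge(\theta-2q_i)\,\sigma_i^2 .
\end{equation}
If $q_i\le\theta/4$, then \eqref{eq:qvup} and \eqref{eq:qvlow} give $\sigma_i^2\le C(\eta^2+\eta\ell_i)$. The proportion of the other indices tends to zero. Therefore
\[
\limsup_N\frac1N\sum_i(\sigma_i^2\wedge1)\le C\Big(\eta^2+\eta\sup_N\|\ell\|_1\Big).
\]
Letting $\varepsilon\to0$ proves (W2).
\end{proof}

\subsection{A cascade that destroys the deterministic limit}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $f$ be smooth and non-decreasing, with $f=0$ on $(-\infty,0]$ and $f=1$ on $[1,\infty)$. For $N=2^{n+1}-1$, $n\ge1$, divide the neurons into layers $\mathcal L_0,\dots,\mathcal L_n$ of sizes $m_k=2^{n-k}$. Put $\lambda_k=2+k\log^2k$ and
\[
J_{ij}=\lambda_k/m_k\qquad\text{for }i\in\mathcal L_{k-1},\ j\in\mathcal L_k,\ 1\le k\le n .
\]
All other weights are zero. The single neuron of $\mathcal L_n$ starts at $1$, the neurons of $\mathcal L_0$ start at $-1$, and all others start at $0$.

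Since $m_k/N\le2^{-k}$, we have, for $q<2$,
\[
\|\sigma\|_2^2=\frac2N\sum_{k=1}^n\lambda_k^2\to0,\qquad\frac1{N^2}\sum_{i,j}|w^N_{ij}|^q\le2\sum_{k\ge1}\lambda_k^q\,2^{-k(2-q)}<\infty .
\]
The column sum of a neuron in $\mathcal L_k$, $k\ge1$, is $2\lambda_k$. Put the columns with sum larger than $K$ in the remainder. What is left has norm at most $K$ on $\ell^1$, and
\[
\|R^N_K\|_{\infty\to1}\le\sum_{k:\,2\lambda_k>K}2\lambda_k2^{-k}\le e^{-K^\alpha}
\]
for each $\alpha<1$ and all large $K$. Indeed, the first index in this sum is of order $K/\log^2K$.

We now show that the first spike reaches $\mathcal L_0$ in a time that does not grow with $n$. Let $\tau_n=0$. For $k<n$, let $\tau_k$ be the first time at which the common integrated input of $\mathcal L_k$ is at least $1$.

Fix $k\ge1$. From time $\tau_k$ on, a neuron of $\mathcal L_k$ that has not yet spiked has potential at least $1$. So each neuron of $\mathcal L_k$ has spiked by the time of the first atom of its Poisson measure in $(\tau_k,\infty)\times[0,1]$. By the strong Markov property, the $m_k$ waiting times for these atoms are independent standard exponential variables.

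The time $\tau_{k-1}$ is reached at the latest when $n_k=\lceil m_k/\lambda_k\rceil$ distinct neurons of $\mathcal L_k$ have spiked. Since $n_k-1<m_k/2$, the mean of the $n_k$-th smallest waiting time is
\[
\sum_{l=0}^{n_k-1}\frac1{m_k-l}\le\frac{2n_k}{m_k}\le\frac2{\lambda_k}+\frac2{m_k}.
\]
Summing over $k$ gives $\E[\tau_0]\le\bar t:=4+2\sum_{k\ge1}1/\lambda_k<\infty$.

Let $t_*=2\bar t$. With probability at least $1/2$, we have $\tau_0\le t_*$, and then no potential is negative at time $t_*$. With probability $e^{-t_*}$, the neuron of $\mathcal L_n$ does not spike in $[0,t_*]$. Then no neuron spikes, and more than half of the potentials equal $-1$. So the variable
\[
\frac1N\sum_i1\wedge\max(-X^i(t_*),0)
\]
vanishes with probability at least $1/2$ and exceeds $1/2$ with probability at least $e^{-t_*}$, for every $n$. No subsequence of it converges in probability to a constant.
\end{proof}

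\appendix
\section{Proof of Proposition~\ref{prop:compact} (Compactness)}\label{app}

\emph{Step 1: A type for each neuron.} Fix a countable set $\{\phi_k\}\subset C_c(\R)$ and, for each $m$, a countable set $\Psi_m\subset C_c(\R^m)$, all dense for the uniform norm. Call \emph{feature} a sequence $v=(v^N)_N$ with $v^N\in\R^N$. Following \cite{BS}, let $\mathcal V$ be the smallest set of features with these two properties:
\begin{itemize}
\item it contains the feature $v^N_i=i/N$ and, for each $k$, the feature $v_i^N=\E[\phi_k(X_0^{i;N})]$;
\item whenever it contains $v_1,\dots,v_m$, it contains $\big(A^N_K\psi(v_1^N,\dots,v_m^N)\big)_N$ for all $\psi\in\Psi_m$ and all $K$ allowed in (W1), where $\psi$ acts entrywise.
\end{itemize}
The set $\mathcal V$ is countable, and each of its elements satisfies $\sup_N\|v^N\|_p<\infty$. Enumerate it, and let $z^{i;N}\in\mathbb S:=\R^{\mathbb N}$ be the list of the values of all features at neuron $i$. We equip $\mathbb S$ with a complete metric for the product topology.

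The measures $\pi^N=\frac1N\sum_i\delta_{z^{i;N}}$ have tight marginals, so they are tight. Along a subsequence they converge narrowly to some $\pi$. One marginal of $\pi$ is uniform on $[0,1]$, so $\pi$ has no atoms. By the isomorphism theorem for atomless Borel probability measures on Polish spaces \cite[Theorem~17.41]{Kec}, there is a Borel isomorphism $z:[0,1]\to\mathbb S$ that maps Lebesgue measure to $\pi$.

\smallskip
\emph{Step 2: The partitions.} Given $\varepsilon>0$, split $\mathbb S$ into finitely many $\pi$-continuity sets $S_0,\dots,S_L$, such that $\pi(S_0)\le\varepsilon$ and the other sets have diameter at most $\varepsilon$. For each $l$, choose $\min(N\pi^N(S_l),\lfloor N\pi(S_l)\rfloor)$ neurons whose types lie in $S_l$. Assign to them disjoint subsets of $z^{-1}(S_l)$ of measure $1/N$. Divide the rest of $[0,1]$ equally among the remaining neurons. This rest has measure tending to zero, because $\pi^N(S_l)\to\pi(S_l)$.

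Put $z^N(\xi)=z^{i;N}$ for $\xi\in E^{i;N}$. Then $z^N$ is within distance $\varepsilon$ of $z$ outside a set of measure $\varepsilon+o(1)$. Letting $\varepsilon=\varepsilon_N$ tend to zero slowly enough, we obtain partitions for which $z^N\to z$ in measure.

\smallskip
\emph{Step 3: Proof of (i), and the operator $W$.} Since $z$ is an isomorphism, the functions $g=\psi(z_1,\dots,z_m)$, with $m\ge1$ and $\psi\in\Psi_m$, are dense in $L^p$ and in $L^1$. The step functions $g^N=\psi(z_1^N,\dots,z_m^N)$ converge to $g$ in measure and are uniformly bounded, so they converge in $L^p$. As $P^Ng^N=g^N$ and $P^N$ is a contraction of $L^1$, statement (i) follows by density.

By the definition of $\mathcal V$, the function $A_K^Ng^N$ is a fixed coordinate of $z^N$, so it converges in measure. Since $\|A^N_K\|_{p\to p}\le K$, density shows that $A^N_Kg$ is a Cauchy sequence in measure for every $g\in L^p$. Call its limit $A_Kg$. The map $A_K$ is linear, and Fatou's lemma gives
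\[
\|A_K\|_{L^p\to L^p}\le K,\qquad\|A_K-A_{K'}\|_{L^\infty\to L^1}\le e^{-cK}+e^{-cK'} .
\]
For the second bound we used $A_K^N-A_{K'}^N=R^N_{K'}-R^N_K$. Hence $A_K$ converges in the norm $L^\infty\to L^1$ to an operator $W$. The remainder $R_K=W-A_K$ has norm at most $e^{-cK}$, so $W$ is tame.

\smallskip
\emph{Step 4: Proof of (iii).} Let $|v|\le M$. Since $v$ is bounded, it is continuous with values in $L^p$. Choose $v'$ piecewise constant in time, with $\sup_s\|v(s)-v'(s)\|_p\le\varepsilon$, and write
\[
(W^N-W)v=(R^N_K-R_K)v+(A^N_K-A_K)(v-v')+(A_K^N-A_K)v' .
\]
The time integral of the absolute value of the last term is a finite sum of functions tending to zero in measure. Therefore
\[
\limsup_N\Big\|1\wedge\int_0^T|(W^N-W)v(s)|\,\rd s\Big\|_1\le2MTe^{-cK}+2KT\varepsilon .
\]
Let $\varepsilon\to0$, and then $K\to\infty$.

\smallskip
\emph{Step 5: Proof of (ii).} The sub-probability measures on $\R$ form a compact set for the vague topology, and $\rho\mapsto(\langle\rho,\phi_k\rangle)_k$ is a homeomorphism onto its image. The numbers $\langle\mu_0^N(\xi),\phi_k\rangle$ are coordinates of $z^N(\xi)$. So the corresponding coordinates of $z(\xi)$ define a sub-probability measure $\mu_0(\xi)$, measurable in $\xi$.

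By bounded convergence, $\int\mu_0(\xi)\,\rd\xi$ is the vague limit of the tight sequence $\frac1N\sum_i\Law(X_0^{i;N})$, so it has mass one. Thus $\mu_0(\xi)$ is a probability measure for a.e.\ $\xi$. Every subsequence has a further subsequence along which $z^N\to z$ a.e. Along it, for a.e.\ $\xi$, the measures $\mu_0^N(\xi)$ converge to $\mu_0(\xi)$ vaguely, hence in $\BL$. This proves (ii).\qed

\end{document}
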